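\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem*{maintheorem}{Theorem \ref{main}}

\newcommand{\baire}{\omega^\omega}
\newcommand{\Baire}{[\omega]^\omega}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\F}{\mathscr{F}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Slow}{\mathcal{S}}
\newcommand{\cof}[1]{\mathrm{cof}(#1)}
\newcommand{\cin}[1]{\mathrm{cin}(#1)}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\addM}{\mathrm{add}(\mathcal{M})}
\newcommand{\low}[1]{\mathfrak{l}(#1)}
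\newcommand{\br}[1]{\mathfrak{br}(#1)}

\title{Michael spaces from selective filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every selective ultrafilter yields a Michael space, that is, a regular Lindel\"of space whose product with the Baire space is not Lindel\"of. Nothing is assumed about cardinal invariants, and a filter which is both a p-filter and a q-filter is already enough. The proof goes through a theorem on semifilters that also covers the known constructions under $\mathfrak{b}=\aleph_1$ and under $\mathfrak{d}=\covM$. In addition, we answer five of the six questions of Mart\'inez-Celis on Michael ultrafilters, and part of the remaining one.
\end{abstract}

\maketitle

E.~Michael \cite{Michael} showed in 1963 that the Continuum Hypothesis gives a regular Lindel\"of space $X$ such that $X\times\baire$ is not Lindel\"of. These spaces are now called \emph{Michael spaces}, and the question of whether they exist in ZFC has led to constructions from weaker hypotheses. Michael's example only needs $\mathfrak{b}=\aleph_1$ (see \cite{vanDouwen}). K.~Alster \cite{Alster} obtained another one from Martin's Axiom. J.~Moore \cite{Moore} isolated the combinatorics behind these examples, weakened Martin's Axiom to $\mathfrak{d}=\covM$, and found a model of $\covM<\mathfrak{b}<\mathfrak{d}$ with a Michael space. In 2023, A.~Mart\'inez-Celis \cite{MC} brought ultrafilters into the problem and obtained a Michael space from a selective ultrafilter together with $\max\{\mathfrak{b},\mathfrak{g}\}=\mathfrak{d}$. We will remove the cardinal equation from this last result, and we will also replace the ultrafilter by a filter of the following kind.

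\begin{definition}
Let $\F$ be a proper filter on $\omega$ that contains the cofinite sets.
\begin{itemize}
\item $\F$ is a \emph{p-filter} if for every countable $\mathcal{C}\subseteq\F$ some member of $\F$ is almost contained in all the members of $\mathcal{C}$.
\item $\F$ is a \emph{q-filter} if for every partition of $\omega$ into finite intervals some member of $\F$ has at most one point in each interval.
\item $\F$ is \emph{selective} if it is a p-filter and a q-filter.
\end{itemize}
\end{definition}

For ultrafilters these are the usual notions of p-point, q-point and selective ultrafilter. Our main result is the following.

\begin{maintheorem}
If there is a selective filter, then there is a Michael space. In particular, there is a Michael space whenever there is a selective ultrafilter.
\end{maintheorem}

Unlike selective ultrafilters, selective filters survive every proper $\baire$-bounding forcing. So the theorem also applies in models where there are no selective ultrafilters and both $\mathfrak{b}=\aleph_1$ and $\mathfrak{d}=\covM$ fail.

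To compare our construction with that of \cite{MC}, we need some terminology. Given $\F\subseteq\Baire$, write $f\leq_\F g$ when $\{n: f(n)\leq g(n)\}\in\F$. Let $\Slow$ be the set of non-decreasing unbounded functions in $\baire$. If $\U$ is an ultrafilter, then $\cof{K/\U}$ is the cofinality of $K\subseteq\baire$ under $\leq_\U$, and $\cin{\baire/\U}$ is the coinitiality of $\Slow$ under $\leq_\U$. Following \cite{MC}, we call $\U$ a \emph{Michael ultrafilter} if no compact $K\subseteq\baire$ satisfies
$$
\aleph_0<\cof{K/\U}<\cof{\baire/\U}.
$$
It is shown in \cite{MC} that every Michael ultrafilter gives a Michael space, and that a selective $\U$ is Michael exactly when $\cof{\baire/\U}\leq\cin{\baire/\U}$.

We will see that this inequality can fail, so the main theorem cannot be proved by showing that selective ultrafilters are Michael. We order the Baire space in a different way, comparing infinite subsets of $\omega$ by how \emph{slowly} their counting functions grow. The resulting chain has length $\cin{\baire/\U}$, and the cofinality of the ultrapower no longer plays any role.

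Our results are sufficient conditions only. They do not decide whether Michael spaces exist in ZFC, since selective filters need not exist.

There are four sections. The first one proves a criterion for obtaining a Michael space from a semifilter. The second shows that selective filters satisfy it and draws some consequences. The third deals with cofinalities of compact sets; it answers Questions 2, 3, 5 and 6 of \cite{MC}, and answers Question 1 when $\max\{\mathfrak{b},\mathfrak{g}\}=\mathfrak{c}$. The fourth answers Question 4, by showing that the cofinality and the coinitiality of a selective ultrapower can be prescribed independently.

We identify $n\in\omega$ with $\{0,\dots,n-1\}$, the set $\Pw$ with the Cantor space, and its subspace $\Baire$ with the Baire space. The \emph{counting function} of $x\in\Baire$ is $\nu_x(n)=|x\cap n|$; it belongs to $\Slow$. All filters contain the cofinite sets. For cardinal invariants and the standard models we refer to \cite{BJ} and \cite{Blass}. For every ultrafilter $\U$, the cardinals $\cof{\baire/\U}$ and $\cin{\baire/\U}$ lie between $\mathfrak{b}$ and $\mathfrak{d}$ (see \cite{Canjar88}), and $\mathfrak{g}\leq\cof{\baire/\U}$ by \cite{BlassMildenberger}.

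\section{Michael spaces from semifilters}

The topological part of our construction is due to Moore \cite{Moore}; for arbitrary $Y$, see \cite{RZ14}. We include the short proof.

\begin{lemma}\label{chain}
Let $Y\subseteq\Pw$ and let $\theta$ be a cardinal of uncountable cofinality. Let $\langle L_\alpha:\alpha\leq\theta\rangle$ be a $\subseteq$-decreasing sequence of subsets of $Y$ such that $L_\alpha$ is empty exactly when $\alpha=\theta$. Assume that
\begin{itemize}
\item[$(*)$] if $\delta\leq\theta$ has uncountable cofinality and a compact $K\subseteq Y$ meets $L_\gamma$ for all $\gamma<\delta$, then $K$ meets $L_\delta$.
\end{itemize}
Then there is a zero-dimensional Hausdorff Lindel\"of space $X$ such that $X\times Y$ is not Lindel\"of.
\end{lemma}
\begin{proof}
Give $\theta+1$ the order topology and let
$$
X=\{(\alpha,x)\in(\theta+1)\times\Pw : x\notin Y \text{ or } x\in L_\alpha\}.
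$$
Let $X_\delta$ consist of the points of $X$ whose first coordinate is at most $\delta$. We show by induction on $\delta\leq\theta$ that $X_\delta$ is Lindel\"of. The fibre of $X$ over $\delta$ is second countable, and this settles the cases where $\delta$ is zero, a successor, or of countable cofinality.

Suppose that $\delta$ has uncountable cofinality and fix an open cover of $X_\delta$. Cover the fibre over $\delta$ by countably many rectangles $(\gamma_n,\delta]\times W_n$, with $\gamma_n<\delta$ and $W_n$ open, such that the trace of each on $X_\delta$ lies in a member of the cover. The set $K=\Pw\setminus\bigcup_n W_n$ is a compact subset of $Y$ that misses $L_\delta$. By $(*)$, there is $\gamma<\delta$, above all the $\gamma_n$, such that $K$ misses $L_\gamma$. No point $(\alpha,x)\in X$ with $\alpha\geq\gamma$ has $x\in K$, so the rectangles cover $X_\delta\setminus X_\gamma$. The induction hypothesis takes care of $X_\gamma$.

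Finally, $\{((\alpha,x),y)\in X\times Y: x=y\}$ is closed in $X\times Y$. Its projection to $\theta+1$ is $\theta$, which is not Lindel\"of.
\end{proof}

The next lemma is a form of the passage to an internally unbounded compact set in \cite[Lemma 1.4]{MC}.

\begin{lemma}\label{dense}
Let $K$ be compact and metrizable, let $\delta$ have uncountable cofinality, and let $\langle L_\gamma:\gamma<\delta\rangle$ be a decreasing sequence of non-empty subsets of $K$. Then there is a non-empty compact $K'\subseteq K$ such that every $L_\gamma\cap K'$ is dense in $K'$.
\end{lemma}
\begin{proof}
Fix a countable base of $K$. There is $\gamma^*<\delta$ such that every basic open set that misses some $L_\gamma$ already misses $L_{\gamma^*}$. Let $K'$ be the closure of $L_{\gamma^*}$. A basic open set that meets $K'$ meets every $L_\gamma$, and $L_\gamma\subseteq K'$ for $\gamma\geq\gamma^*$.
\end{proof}

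A \emph{semifilter} is a non-empty $\F\subseteq\Baire$ such that $B\in\F$ whenever $A\in\F$ and $A\setminus B$ is finite. We attach two cardinals to it. The second one is suggested by Grigorieff's description of selective ultrafilters in terms of branches of trees \cite{Grigorieff}.

\begin{definition}
Let $\F$ be a semifilter.
\begin{itemize}
\item A function $h\in\Slow$ is an \emph{$\F$-lower bound} of $G\subseteq\Slow$ if $h\leq_\F g$ for all $g\in G$. We let $\low{\F}$ be the least size of a subset of $\Slow$ with no $\F$-lower bound.
\item An \emph{$\F$-scheme} is a function $B:[\omega]^{<\omega}\to\F$. A set $A\in\Baire$ \emph{follows} $B$ if
$$
\{n\in A: n\in B(A\cap n)\}\in\F.
$$
We let $\br{\F}$ be the least size of a family of $\F$-schemes such that no single set follows all of them.
\end{itemize}
\end{definition}

Since $h\leq_\F\lfloor h/2\rfloor$ fails for every $h\in\Slow$, the cardinal $\low{\F}$ is defined. If $A$ follows the scheme $s\mapsto\{n:|s|\leq g(n)\}$, then $\nu_A\leq_\F g$. Hence $\br{\F}$ is also defined, and $\br{\F}\leq\low{\F}$. If $\U$ is an ultrafilter, then $\low{\U}=\cin{\baire/\U}$.

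\begin{remark}
The cardinal $\low{\F}$ is infinite and has uncountable cofinality.
\end{remark}
\begin{proof}
Suppose that each $G_n\subseteq\Slow$ has an $\F$-lower bound $h_n$. Take $h\in\Slow$ with $h\leq^* h_n$ for all $n$. Then $h$ is an $\F$-lower bound of $\bigcup_n G_n$.
\end{proof}

We can now prove the criterion. The point $x$ below is built by making an optimal choice at each element of a set $A$, as is done for the functions $f^K_A$ of \cite{MC}.

\begin{theorem}\label{criterion}
If there is a semifilter $\F$ such that $\br{\F}=\low{\F}$ or $\low{\F}=\aleph_1$, then there is a Michael space.
\end{theorem}
\begin{proof}
Let $\theta=\low{\F}$ and let $\{g_\beta:\beta<\theta\}\subseteq\Slow$ have no $\F$-lower bound. For $\alpha\leq\theta$ define
$$
L_\alpha=\{x\in\Baire:\nu_x\leq_\F g_\beta\text{ for all }\beta<\alpha\}.
$$
We check the hypotheses of Lemma \ref{chain} for $Y=\Baire$. The sequence is decreasing and $L_\theta=\emptyset$. If $\alpha<\theta$, then $\{g_\beta:\beta<\alpha\}$ has an $\F$-lower bound $h$. Choose $m_0<m_1<\cdots$ with $h(m_i)>i$. The set $x=\{m_i:i\in\omega\}$ satisfies $\nu_x\leq h$, so $x\in L_\alpha$.

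Let $K\subseteq\Baire$ be compact and non-empty. By compactness, the function $\nu_K(n)=\min\{\nu_x(n):x\in K\}$ is unbounded, so it belongs to $\Slow$. Therefore $\nu_K\leq_\F g_\beta$ fails for some $\beta<\theta$, and then $K$ misses $L_{\beta+1}$. This proves $(*)$ for $\delta=\theta$.

Now let $\delta<\theta$ have uncountable cofinality and suppose that $K$ meets $L_\gamma$ for all $\gamma<\delta$. In this case $\theta>\aleph_1$, so $|\delta|<\br{\F}$. By Lemma \ref{dense}, we may shrink $K$ and assume that $L_\gamma\cap K$ is dense in $K$ for every $\gamma<\delta$.

By recursion on $|s|$, we assign to each $s\in[\omega]^{<\omega}$ a non-empty relatively clopen set $N_s\subseteq K$. Let $N_\emptyset=K$. Given $N_s$, define
$$
\mu_s(n)=\min\{\nu_x(n):x\in N_s\}.
$$
For each $n$ above all the elements of $s$, let
$$
N_{s\cup\{n\}}=\{x\in N_s:\nu_x(n)=\mu_s(n)\}.
$$
This set is non-empty, and it is clopen because $\nu_x(n)$ depends only on $x\cap n$.

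For $\beta<\delta$ let $B_\beta(s)=\{n:\mu_s(n)\leq g_\beta(n)\}$. By density, $N_s$ contains some $y\in L_{\beta+1}$. Since $\mu_s\leq\nu_y$ and $\nu_y\leq_\F g_\beta$, we have $B_\beta(s)\in\F$. So each $B_\beta$ is an $\F$-scheme, and there is a set $A\in\Baire$ that follows all of them.

The sets $N_{A\cap n}$, for $n\in\omega$, form a decreasing sequence of non-empty compact sets. Let $x$ be a point of their intersection. If $n\in A$, then $x\in N_{(A\cap n)\cup\{n\}}$, and so $\nu_x(n)=\mu_{A\cap n}(n)$. Consequently, for every $\beta<\delta$,
$$
\{n:\nu_x(n)\leq g_\beta(n)\}\supseteq\{n\in A:n\in B_\beta(A\cap n)\}\in\F.
$$
Thus $x\in K\cap L_\delta$, and $(*)$ holds.
\end{proof}

The smallest and the largest semifilter give back the two classical hypotheses. Passing to inverse functions shows that $\low{\F}=\mathfrak{b}$ when $\F$ is the cofinite filter, and that $\low{\Baire}=\mathfrak{d}$. The sets that follow a given $\Baire$-scheme form a dense $G_\delta$ set, so $\br{\Baire}\geq\covM$. Hence Theorem \ref{criterion} applies under $\mathfrak{b}=\aleph_1$ and under $\mathfrak{d}=\covM$.

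\section{Selective filters are enough}

The purpose of this section is to show that $\br{\F}=\low{\F}$ for every selective filter $\F$. We first restate both halves of selectivity in terms of $\Slow$. Given $h\in\Slow$, call a set $A\subseteq\omega$ \emph{$h$-thin} if $A\cap n\subseteq h(n)$ for every $n\in A$.

\begin{lemma}\label{thin}
A filter is a q-filter if and only if it contains an $h$-thin set for every $h\in\Slow$.
\end{lemma}
\begin{proof}
Let $\F$ be a q-filter and let $h\in\Slow$. Choose $0=k_0<k_1<\cdots$ with $h(k_{j+1})\geq k_j$. Apply the definition to the partition with endpoints $k_0,k_2,k_4,\dots$ and to the partition with endpoints $k_0,k_1,k_3,\dots$, and intersect the two sets. This gives $A\in\F$ with at most one point in each interval $[k_j,k_{j+2})$. If $m<n$ are in $A$ and $m\in[k_j,k_{j+1})$, then $n\geq k_{j+2}$, so $h(n)\geq k_{j+1}>m$.

Conversely, given a partition into intervals, let $h(n)$ be the least element of the interval that contains $n$. An $h$-thin set has at most one point in each interval.
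\end{proof}

\begin{lemma}\label{slow}
If $\F$ is a p-filter and $C_0\supseteq C_1\supseteq\cdots$ are members of $\F$, then there is $g\in\Slow$ such that $\{n:n\in C_{g(n)}\}\in\F$.
\end{lemma}
\begin{proof}
Take $C\in\F$ and $n_0<n_1<\cdots$ such that $C\setminus n_k\subseteq C_k$. Let $g$ be equal to $k$ on $[n_k,n_{k+1})$ and to $0$ below $n_0$. Then $n\in C_{g(n)}$ for every $n\in C\setminus n_0$.
\end{proof}

\begin{theorem}\label{main}
If there is a selective filter, then there is a Michael space. In particular, there is a Michael space whenever there is a selective ultrafilter.
\end{theorem}
\begin{proof}
Let $\F$ be selective. By Theorem \ref{criterion}, it suffices to find, for any $\kappa<\low{\F}$ and any $\F$-schemes $\langle B_\beta:\beta<\kappa\rangle$, one set that follows all of them.

For each $\beta$, the sets $C^\beta_k=\bigcap_{s\subseteq k}B_\beta(s)$ belong to $\F$ and decrease with $k$. By Lemma \ref{slow}, there is $g_\beta\in\Slow$ such that
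$$
D_\beta=\{n:n\in C^\beta_{g_\beta(n)}\}\in\F.
$$
Since $\kappa<\low{\F}$, the functions $g_\beta$ have an $\F$-lower bound $h$. By Lemma \ref{thin}, there is an $h$-thin set $A\in\F$.

Fix $\beta<\kappa$. The set $A\cap D_\beta\cap\{n:h(n)\leq g_\beta(n)\}$ belongs to $\F$. If $n$ lies in it, then $A\cap n\subseteq h(n)\subseteq g_\beta(n)$, and therefore
$$
n\in C^\beta_{g_\beta(n)}\subseteq B_\beta(A\cap n).
$$
Hence $A$ follows $B_\beta$.
\end{proof}

Because the filter is not required to be maximal, the hypothesis of the theorem is preserved by a large class of forcing notions.

\begin{corollary}\label{bounding}
If there is a selective filter, then there is a Michael space in every extension by a proper $\baire$-bounding forcing.
\end{corollary}
\begin{proof}
We check that a selective filter $\F$ generates a selective filter in the extension. By properness, every countable subset of $\F$ in the extension is contained in a countable subset of $\F$ from the ground model. So the generated filter is a p-filter.

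Let $g\in\Slow$ be in the extension. Take a strictly increasing $v$ in the ground model with $v(k)\geq\min\{n:g(n)\geq k\}$ for all $k$. Let $h$ be equal to $k$ on $[v(k),v(k+1))$ and to $0$ below $v(0)$. Then $h$ is in the ground model and $h\leq g$, so an $h$-thin member of $\F$ is $g$-thin. Now apply Lemma \ref{thin}.
\end{proof}

For example, start with any model of $\mathfrak{b}>\aleph_1$ that has a selective ultrafilter, and add $\mathfrak{c}^+$ random reals. The extension satisfies $\aleph_1=\covM<\mathfrak{b}$, and it has no selective ultrafilters by a theorem of Kunen (\cite{Kunen}; see also \cite[\S 553]{Fremlin}). It has a Michael space by Corollary \ref{bounding}.

Recall that a space is \emph{productively Lindel\"of} if its product with every Lindel\"of space is Lindel\"of.

\begin{corollary}
Assume that there is a selective filter. Then every regular productively Lindel\"of space is Menger, and hence a D-space. Moreover, every productively Lindel\"of set $Y\subseteq\Pw$ that is analytic or coanalytic is $\sigma$-compact.
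\end{corollary}
\begin{proof}
The first statement follows from the existence of a Michael space by \cite[Proposition 3.1]{RZ12} and \cite{Aurichi}. The analytic case follows as well, since by Hurewicz's theorem an analytic set that is not $\sigma$-compact contains a relatively closed copy of $\baire$ (see \cite{Kechris}).

Let $Y$ be coanalytic. By the boundedness theorem (see \cite{Kechris}), $Y$ is an increasing union of Borel sets $Y_\alpha$, $\alpha<\omega_1$, such that every compact subset of $Y$ lies in one of them. If $Y$ is not Borel, then Lemma \ref{chain} applies with $\theta=\omega_1$, $L_\alpha=Y\setminus Y_\alpha$ and $L_{\omega_1}=\emptyset$, so $Y$ is not productively Lindel\"of. If $Y$ is Borel, the analytic case applies.
\end{proof}

The argument for coanalytic sets uses nothing beyond the existence of a Michael space, so it answers the question at the end of Section 3 of \cite{RZ12}.

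Every ultrafilter that extends a q-filter is a q-point. Thus there are no selective filters in models without q-points, such as the Laver model \cite{Miller80}. We do not know whether the p-filter condition can be dropped from Theorem \ref{main}.

\begin{question}
Does the existence of a q-point imply the existence of a Michael space?
\end{question}

\section{Compact sets and ultrafilters}

We now study the cardinals $\cof{K/\U}$ for compact $K$. Question 3 of \cite{MC} asks whether every ultrafilter admits a compact set of uncountable cofinality. One compact set works for all ultrafilters.

\begin{proposition}\label{summable}
Let $K=\{f\in\baire:\sum_n f(n)2^{-n}\leq 1\}$. Then $K$ is compact, and $\cof{K/\U}>\aleph_0$ for every ultrafilter $\U$.
\end{proposition}
\begin{proof}
The set $K$ is closed and bounded by $n\mapsto 2^n$, so it is compact. Given $\{f_i:i\in\omega\}\subseteq K$, choose $n_0<n_1<\cdots$ such that $\sum_{n\geq n_i}(f_i(n)+1)2^{-n}\leq 2^{-i-1}$. Let $g(n)=\sum_{i:\,n_i\leq n}(f_i(n)+1)$. Then $g\in K$, and $g(n)>f_i(n)$ whenever $n\geq n_i$.
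\end{proof}

Question 2 of \cite{MC} concerns the compact set $K_0=\{\varphi_A:A\subseteq\omega\}$. Here $\varphi_A$ vanishes outside $A$, and for $n\in A$ the value $\varphi_A(n)$ is the distance from $n$ to the preceding element of $A$ (or to $0$, if there is none). The question is whether $K_0$ can have countable cofinality. This happens in ZFC.

\begin{proposition}
There is an ultrafilter $\U$ such that $\cof{K_0/\U}=\aleph_0$.
\end{proposition}
\begin{proof}
The map $\sigma(\U)=\{A:A+1\in\U\}$ is continuous on the compact space of non-principal ultrafilters. Let $\U$ belong to a minimal non-empty closed $\sigma$-invariant set. By minimality, $\U$ is in the closure of $\{\sigma^k(\U):k\geq 1\}$. So for each $A\in\U$ there is $k\geq1$ with $A+k\in\U$, and $\varphi_A\leq k$ on $A\cap(A+k)$. If $A\notin\U$, then $\varphi_A$ vanishes on a member of $\U$. Thus every element of $K_0$ is constant modulo $\U$. Every constant $k\geq 1$ occurs, as we see by taking for $A$ the residue class modulo $k$ that belongs to $\U$.
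\end{proof}

For a selective ultrafilter we can compute all the values. The inequality $\geq$ in the next theorem is the content of \cite[Propositions 2.4 and 2.6]{MC}. The equality explains why $\cin{\baire/\U}$ is the right length for the chain in Theorem \ref{criterion}.

\begin{theorem}\label{spectrum}
If $\U$ is selective and $K\subseteq\baire$ is a compact set with $\cof{K/\U}>\aleph_0$, then $\cof{K/\U}=\cin{\baire/\U}$.
\end{theorem}
\begin{proof}
Let $\kappa=\cof{K/\U}$ and let $\langle f_\beta:\beta<\kappa\rangle$ be increasing and cofinal in $K$. Apply Lemma \ref{dense} to the sets $\{f\in K:f_\beta\leq_\U f\}$ to obtain $K'$. Let $T$ be the finitely branching tree of initial segments of elements of $K'$. For $t\in T$ and $k\in\omega$ define
$$
M_t(n)=\max\{f(n):t\subseteq f\in K'\},\qquad M_k(n)=\min\{M_t(n):t\in T,\ |t|=k\}.
$$
By density, each $M_t$ is a $\leq_\U$-upper bound of $K$, and hence so is each $M_k$. Also $M_{k+1}\leq M_k$. For $h\in\Slow$ let $M^h(n)=M_{h(n)}(n)$. The map $h\mapsto M^h$ reverses $\leq_\U$. Since $K$ has no maximum, it is enough to show that $K$ and $\{M^h:h\in\Slow\}$ are mutually cofinal.

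Given $f\in K$, apply Lemma \ref{slow} to the sets $\{n:f(n)\leq M_k(n)\}$. This gives $g\in\Slow$ with $f\leq_\U M^g$.

Given $h\in\Slow$, take an $h$-thin set $\{a_0<a_1<\cdots\}\in\U$. Choose nodes $\emptyset=t_0\subseteq t_1\subseteq\cdots$ of $T$ such that $|t_{i+1}|=a_i+1$ and $t_{i+1}(a_i)=M_{t_i}(a_i)$. Let $f=\bigcup_i t_i\in K'$. By thinness, $|t_i|\leq h(a_i)$, so
$$
f(a_i)\geq M_{|t_i|}(a_i)\geq M^h(a_i).
$$
Hence $M^h\leq_\U f$.
\end{proof}

The values $1$ and $\aleph_0$ are always attained, by a singleton and by a suitable convergent sequence. So, by Proposition \ref{summable}, the cofinalities of non-empty compact sets modulo a selective $\U$ are exactly $1$, $\aleph_0$ and $\cin{\baire/\U}$.

For other ultrafilters the situation is very different. We use a variant of the usual independent family of functions. Let $\Omega$ be the countable set of pairs $(m,\tau)$, where $m\in\omega$ and $\tau$ maps the binary sequences of length $m$ into $\omega$. For $x\in2^\omega$ define $e_x:\Omega\to\omega$ by $e_x(m,\tau)=\tau(x|m)$. The map $x\mapsto e_x$ is continuous. After identifying $\Omega$ with $\omega$, we obtain a compact set $E=\{e_x:x\in2^\omega\}\subseteq\baire$.

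\begin{lemma}\label{universal}
Let $\lambda$ be a limit ordinal and let $\langle F_\xi:\xi<\lambda\rangle$ be closed sets that cover $2^\omega$. Suppose that there are points $x_\eta\in F_\eta\setminus\bigcup_{\xi<\eta}F_\xi$ for all $\eta<\lambda$. Then there is a filter generated by at most $|\lambda|$ sets such that $\cof{E/\U}=\mathrm{cf}(\lambda)$ for every ultrafilter $\U$ extending it.
\end{lemma}
\begin{proof}
For $\xi<\eta<\lambda$ let
$$
W_{\xi,\eta}=\{(m,\tau)\in\Omega:\tau(x|m)<\tau(x_\eta|m)\text{ for all }x\in F_\xi\}.
$$
Let $\xi_0<\dots<\xi_k$. Since the $F_\xi$ are closed, for every sufficiently large $m$ and all $i<j\leq k$, no point of $F_{\xi_i}$ extends $x_{\xi_j}|m$. For such an $m$, let $\tau(t)$ be the least $i$ such that some point of $F_{\xi_i}$ extends $t$, or $k+1$ if there is none. Then $(m,\tau)\in W_{\xi_i,\xi_j}$ for all $i<j\leq k$. So the sets $W_{\xi,\eta}$ and the cofinite sets generate a proper filter.

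If $\U$ extends this filter, then $e_x$ is strictly below $e_{x_\eta}$ modulo $\U$ whenever $x\in F_\xi$ and $\xi<\eta$. Therefore $\langle e_{x_\eta}:\eta<\lambda\rangle$ is strictly increasing and cofinal in $E$.
\end{proof}

\begin{theorem}\label{nonmichael}
\leavevmode
\begin{enumerate}
\item There is an ultrafilter $\V$ with $\cof{E/\V}=\aleph_1$. If $\max\{\mathfrak{b},\mathfrak{g}\}>\aleph_1$, then $\V$ is not Michael.
\item If $\covM<\max\{\mathfrak{b},\mathfrak{g}\}$, then some filter generated by $\covM$ sets cannot be extended to a Michael ultrafilter.
\item If $\aleph_1<\addM=\mathfrak{d}$, then there is a q-point $\U$ that is not Michael although $\cof{\baire/\U}=\cin{\baire/\U}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) List $2^\omega$ without repetitions as $\langle x_\xi:\xi<\lambda\rangle$, where $\lambda$ is the ordinal product $\mathfrak{c}\cdot\omega_1$. Apply Lemma \ref{universal} with $F_\xi=\{x_\xi\}$, and recall that $\cof{\baire/\V}\geq\max\{\mathfrak{b},\mathfrak{g}\}$.

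(2) Let $\lambda=\covM$ and cover $2^\omega$ by closed nowhere dense sets $\langle N_\xi:\xi<\lambda\rangle$. Recursively choose $x_\eta\notin\bigcup_{\xi<\eta}F_\xi$ and put $F_\eta=N_\eta\cup\{x_\eta\}$. By a theorem of Miller \cite{Miller82}, $\mathrm{cf}(\lambda)>\aleph_0$. So every ultrafilter $\U$ extending the filter of Lemma \ref{universal} satisfies $\aleph_0<\cof{E/\U}\leq\covM<\cof{\baire/\U}$.

(3) The hypothesis gives $\mathfrak{b}=\covM=\mathfrak{d}$. Fix $\pi:\omega\to\omega$ with all fibres infinite. Fix also $\{h_\alpha:\alpha<\mathfrak{d}\}\subseteq\Slow$ such that every member of $\Slow$ is pointwise above some $h_\alpha$. We recursively choose $h_\alpha$-thin sets $A_\alpha$ so that each finite intersection of them meets every fibre of $\pi$ in an infinite set.

This is possible by the usual Baire category argument (compare \cite{Canjar90}). The $h_\alpha$-thin sets form a closed subset of $\Pw$, and a finite $h_\alpha$-thin set stays $h_\alpha$-thin when any sufficiently large number is added to it. So this closed set is perfect, and for each infinite $B$, comeagerly many of its members have infinite intersection with $B$. At stage $\alpha$ there are fewer than $\covM$ sets $B$ to consider.

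Let $\V$ be as in (1), and let $\U$ be an ultrafilter that contains all the $A_\alpha$ and all the sets $\pi^{-1}[C]$ with $C\in\V$. By Lemma \ref{thin}, $\U$ is a q-point. The compact set $\{e\circ\pi:e\in E\}$ has cofinality $\aleph_1$ modulo $\U$, while $\cof{\baire/\U}=\cin{\baire/\U}=\mathfrak{d}>\aleph_1$.
\end{proof}

The Laver and Mathias models satisfy $\aleph_1=\covM<\mathfrak{b}=\mathfrak{c}$. So both have ultrafilters that are not Michael, which answers Question 6 of \cite{MC}. These ultrafilters can be p-points, because under $\mathfrak{d}=\mathfrak{c}$ every filter generated by fewer than $\mathfrak{c}$ sets extends to a p-point \cite{Ketonen}.

Part (3) applies under Martin's Axiom with $\mathfrak{c}>\aleph_1$. It shows that the characterization of selective Michael ultrafilters does not extend to q-points, which answers Question 5. Part (2) and \cite[Theorem 1.5]{MC} give a partial answer to Question 1.

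\begin{corollary}
Assume that $\max\{\mathfrak{b},\mathfrak{g}\}=\mathfrak{c}$. Then every filter generated by fewer than $\mathfrak{c}$ sets extends to a Michael ultrafilter if and only if $\covM=\mathfrak{c}$.
\end{corollary}

\section{A model with selective ultrafilters that are not Michael}

Canjar \cite{Canjar88} used Cohen reals to build ultrapowers whose cofinality and coinitiality differ. Question 4 of \cite{MC} asks whether the two cardinals must agree when the ultrafilter is selective. We show that they can be any two regular uncountable cardinals. The way in which names are decided along a chain of models is familiar from \cite{BlassShelah}.

\begin{theorem}\label{cohen}
Let $\kappa$ and $\lambda$ be regular uncountable cardinals. After adding at least $\max\{\kappa,\lambda\}$ Cohen reals, there is a selective ultrafilter $\U$ with $\cin{\baire/\U}=\kappa$ and $\cof{\baire/\U}=\lambda$.
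\end{theorem}
\begin{proof}
Absorbing any extra Cohen reals into the ground model $V$, we may assume that the extension is generated by mutually generic Cohen sets $\langle x_\xi:\xi<\kappa\rangle$ in $\Pw$ and Cohen functions $\langle c_\alpha:\alpha<\lambda\rangle$ in $\baire$. For $\xi\leq\kappa$ and $\alpha\leq\lambda$ let
$$
V_{\xi,\alpha}=V[\langle x_\eta:\eta<\xi\rangle,\langle c_\beta:\beta<\alpha\rangle],\qquad V_\xi=V_{\xi,\lambda}.
$$
We work in $V_\kappa$. By the countable chain condition and regularity, any set of fewer than $\kappa$ reals is contained in some $V_\xi$ with $\xi<\kappa$. Likewise, any set of fewer than $\lambda$ reals is contained in some $V_{\kappa,\alpha}$ with $\alpha<\lambda$.

Call a family \emph{centered} if all its finite intersections are infinite. Let $\mathcal{H}$ consist of the sets
$$
\{n:f(n)<c_\alpha(n)\},\qquad \alpha<\lambda,\ f\in\baire\cap V_{\kappa,\alpha}.
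$$
The function $c_\alpha$ is Cohen over $V_{\kappa,\alpha}$, so on every infinite set of that model it exceeds every function of that model infinitely often. By induction on the number of indices $\alpha$ involved, $\mathcal{H}$ is centered.

For $\xi<\kappa$ let $\rho_\xi(n)$ be the least $k$ such that $x_\xi\cap n\subseteq k$. Then $\rho_\xi\in\Slow$. For a decreasing sequence $\vec C=\langle C_k:k\in\omega\rangle$ of subsets of $\omega$, let
$$
S_\xi(\vec C)=\{n\in x_\xi:n\in C_{\rho_\xi(n)}\}.
$$

\begin{claim}
Let $\xi<\kappa$ and let $\U_\xi$ be an ultrafilter of the Boolean algebra $\Pw\cap V_\xi$ such that $\U_\xi\cup\mathcal{H}$ is centered. Let $\mathcal{G}_\xi$ consist of the sets $S_\xi(\vec C)$, where $\vec C\in V_\xi$ is a decreasing sequence of members of $\U_\xi$. Then $\U_\xi\cup\mathcal{G}_\xi\cup\mathcal{H}$ is centered.
\end{claim}
\begin{proof}[Proof of the claim]
Note first that $\mathcal{H}\cap V_\xi\subseteq\U_\xi$. By intersecting sequences term by term, we see that any finite intersection of members of $\U_\xi\cup\mathcal{G}_\xi$ contains a single $S_\xi(\vec C)\in\mathcal{G}_\xi$. Fix such a $\vec C$, ordinals $\alpha_1\leq\dots\leq\alpha_r<\lambda$, and functions $f_i\in V_{\kappa,\alpha_i}$. We have to show that
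$$
Z=\{n\in S_\xi(\vec C):f_i(n)<c_{\alpha_i}(n)\text{ for }1\leq i\leq r\}
$$
is infinite.

Let $\mathbb{C}$ be the poset of finite partial functions from $[\xi,\kappa)\times\omega$ to $2$, which adds $\langle x_\eta:\xi\leq\eta<\kappa\rangle$. Choose $\mathbb{C}$-names $\dot f_i\in V_{\xi,\alpha_i}$ for the $f_i$, forced to be in $\baire$. With them we get a name $\dot Z\in V_\xi$ for $Z$. Let $p\in\mathbb{C}$ and $m\in\omega$, and take $k\geq m$ such that $p$ is undefined at $(\xi,j)$ for all $j\geq k$.

For $n\geq k$, extend $p$ to $p_0(n)$ by giving the value $0$ to all the undecided pairs $(\xi,j)$ with $j<n$, and the value $1$ to $(\xi,n)$. Then $p_0(n)$ forces that $n\in \dot x_\xi$ and $\dot\rho_\xi(n)\leq k$. The sequence $\langle p_0(n):n\geq k\rangle$ is in $V$. For $i=1,\dots,r$ in turn, work in $V_{\xi,\alpha_i}$ and choose a sequence $\langle p_i(n):n\geq k\rangle$ and a function $f'_i\in\baire$ such that
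$$
p_i(n)\leq p_{i-1}(n)\quad\text{and}\quad p_i(n)\Vdash\dot f_i(n)=f'_i(n)\qquad\text{for all } n\geq k.
$$
This can be done because the models $V_{\xi,\alpha_i}$ increase with $i$.

Each set $\{n:f'_i(n)<c_{\alpha_i}(n)\}$ belongs to $\mathcal{H}\cap V_\xi$, and hence to $\U_\xi$. So there is $n\geq k$ that lies in all these sets and in $C_k$. Over $V_\xi$, the condition $p_r(n)$ forces $n\in\dot Z$. We have shown that the conditions forcing $\dot Z\not\subseteq m$ are dense. The set of these conditions is in $V_\xi$, so $Z$ is infinite by genericity.
\end{proof}

We now choose $\U_\xi$ as in the claim by recursion on $\xi<\kappa$, so that $\U_\eta\cup\mathcal{G}_\eta\subseteq\U_\xi$ for all $\eta<\xi$. At stage $\xi$, the families $\U_\eta\cup\mathcal{G}_\eta$ with $\eta<\xi$ form a chain of subsets of $V_\xi$. By the claim, their union together with $\mathcal{H}$ is centered. Extend this family to a non-principal ultrafilter, and let $\U_\xi$ be the intersection of that ultrafilter with $V_\xi$.

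Let $\U=\bigcup_{\xi<\kappa}\U_\xi$. Every real lies in some $V_\xi$, so $\U$ is a non-principal ultrafilter. It contains $\mathcal{H}$ and all the $\mathcal{G}_\xi$, and $\U\cap V_\xi=\U_\xi$.

A decreasing sequence $\vec C$ of members of $\U$ lies in some $V_\xi$. Then $S_\xi(\vec C)\in\U$ is almost contained in every $C_k$, so $\U$ is a p-point. If $h\in\Slow\cap V_\xi$, take $C_k=\{n:h(n)\geq k\}$. Then
$$
S_\xi(\vec C)=\{n\in x_\xi:\rho_\xi(n)\leq h(n)\}
$$
is an $h$-thin member of $\U$. So $\U$ is a q-point, and $\rho_\xi\leq_\U h$ for all $h\in\Slow\cap V_\xi$.

It follows that $\{\rho_\xi:\xi<\kappa\}$ is coinitial in $\Slow$ and that any set of fewer than $\kappa$ members of $\Slow$ has a lower bound. Hence $\cin{\baire/\U}=\kappa$. Similarly, $c_\alpha$ is strictly above $\baire\cap V_{\kappa,\alpha}$ modulo $\U$, which gives $\cof{\baire/\U}=\lambda$.
\end{proof}

When $\kappa<\lambda$, Proposition \ref{summable} and Theorem \ref{spectrum} show that this ultrafilter is not Michael.

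\begin{corollary}
After adding $\aleph_2$ Cohen reals, there is a selective ultrafilter that is not Michael.
\end{corollary}

Theorem \ref{main} builds a Michael space from this ultrafilter all the same. We have also seen that the Laver and Mathias models contain ultrafilters that are not Michael, but our arguments leave the opposite question open.

\begin{question}
Is there a Michael ultrafilter in the Laver model, or in the Mathias model?
\end{question}

\end{document}
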